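\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\large\bf Exact Bounds on Magnetic Short--Range Order in the Doped Hubbard Model}\\[4mm]
\hspace*{0.5cm}Antiferromagnetic short--range order is proved for the lightly doped $t$--$t'$--Hubbard model on the square lattice, at every repulsion $U>0$ and all temperatures $0\le T\le t$. The method combines spin--reflection positivity with a space--time cell decomposition of the vertex expansion. Out to any prescribed distance, the spin correlations have the N\'eel sign and a volume--independent lower bound, once the doping $\delta$ and $t'/t$ lie below an explicit threshold. The range of this order grows at least in proportion to $\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, where $\varepsilon\sim|\delta|+|t'|/t$. For $T>0$ this establishes a paraphase with short--range order beyond nearest neighbours, without saddle--point or cluster approximations. The guaranteed doping range is much smaller than that of the cuprates.\\[4.5mm]

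Antiferromagnetic short--range order (SRO) is widely held responsible for the unusual normal state of the cuprates, and it can now be imaged in cold--atom realizations of the Hubbard model~\cite{Chiu}. Trapper, Ihle and Fehske~\cite{TIF} obtained a paraphase with SRO from a static slave--boson functional in the Bethe approximation. Their SRO was confined to nearest neighbours, and they named a longer range as the next task. Simulations have since determined the first few spin correlations of the doped model~\cite{QSZ}. The exact results known to us for general $U$, however, are tied to half filling and $t'=0$. There, Lieb's spin--reflection positivity~\cite{Lieb} fixes the sign of the correlations in the ground state~\cite{SQT} and in the Gibbs state~\cite{Miyao} of a finite lattice. Fauseweh~\cite{Fau} extended the positivity argument to states whose {\it total} excess energy tends to zero, whereas a finite hole density costs an energy proportional to the volume. For sufficiently large $U/t$, where a comparison with the Heisenberg model controls finite distances, Mishra and Senthilkumar~\cite{MS} proved N\'eel long--range order (LRO) in the half--filled ground state.

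In this paper the sign rule is extended, with explicit constants, to all states of small excess free energy {\it per site}. Since doping destroys the positivity, we never expand the doped model. Instead we add to the half--filled model a weak exchange term of the wrong sign, and show that its negative weights are outweighed by weights already present in the expansion in $U$. The variational principle then carries the result over to the doped states. A related device, the reweighting of a positive path representation with spin currents written as time derivatives of diagonal operators, is used in Ref.~\cite{MS} at strong coupling.

We put $t=1$ and take a periodic lattice of $N=L^2$ sites, with $L\ge4$ even. The model is
\begin{equation}
\label{ham}
\begin{split}
{\cal H}&={\cal H}_0+K'-\mu(N_e-N)\,,\\
{\cal H}_0&=-\sum_{\langle xy\rangle\sigma}\bigl(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}\bigr)
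+U\sum_x\bigl(n_{x\uparrow}-\tfrac12\bigr)\bigl(n_{x\downarrow}-\tfrac12\bigr)\,,
\end{split}
\end{equation}
where $N_e$ is the electron number, $\delta=1-\langle N_e\rangle/N$, and $K'$ is the diagonal hopping with amplitude $-t'$. To any density matrix $\rho$ on the Fock space we assign the excess free energy
\begin{equation}
\label{Delta}
\Delta=\Psi[\rho]-\Psi_0\,,\qquad \Psi[\rho]=\Tr\rho\,{\cal H}_0+T\Tr\rho\ln\rho\,,
\end{equation}
where $\Psi_0$ is the minimum of $\Psi$. For $T=1/\beta>0$ we have $\Psi_0=-T\ln Z_0$ with $Z_0=\Tr e^{-\beta{\cal H}_0}$. We fix a vector $\vec r\neq0$ and consider pairs $i$, $j=i+\vec r$, whose lattice distance (the number of bonds on a shortest path) is $\ell$. Averaging $\rho$ over spin rotations leaves $\langle\vec S_i\cdot\vec S_j\rangle$ unchanged and does not increase $\Delta$. We may therefore assume that $\rho$ is rotation invariant.

The transformation $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ leads to two identical copies of spinless fermions $f_x$, with $n_x=f_x^\dagger f_x$ and
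\begin{equation}
\label{attr}
{\cal H}_0=-\sum_{\langle xy\rangle}(E_{xy}+E_{yx})-\gamma\sum_x(P_x^++P_x^-)+\frac{UN}{4}\,.
\end{equation}
Here $\gamma=U/2$ and $E_{xy}=f_x^\dagger f_y\otimes1+1\otimes f_x^\dagger f_y$. The operators $P_x^+=n_x\otimes n_x$ and $P_x^-=(1-n_x)\otimes(1-n_x)$ project on a single electron with spin up and down, respectively. The staggered spin exchange becomes
\begin{equation}
\label{B}
B=(-1)^\ell\bigl(S_i^+S_j^-+S_i^-S_j^+\bigr)
=f_i^\dagger f_j\otimes f_i^\dagger f_j+f_j^\dagger f_i\otimes f_j^\dagger f_i\,.
\end{equation}
Its square $B^2=P_i^+P_j^-+P_i^-P_j^+$ is a projector, so $\|B\|=1$. The projector on single occupancy of both sites is $\Pi=(P_i^++P_i^-)(P_j^++P_j^-)$.

For a set $\Omega$ of sites let ${\cal C}(\Omega)$ be the closed convex cone generated by the operators $A\otimes A$, where $A$ is a real, number--conserving polynomial in the $f_x,f_x^\dagger$ with $x\in\Omega$. The cone of the whole lattice is denoted by ${\cal C}$. These cones are closed under multiplication, and their elements have nonnegative trace because $\Tr A\otimes A=(\Tr A)^2$. This is the form of spin--reflection positivity that we use. For $i,j\in\Omega$ the cone contains $B$. It also contains $\Pi-\frac14$, since $2(P_x^++P_x^-)-1=(2n_x-1)\otimes(2n_x-1)$.

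The estimates below involve the constants
\begin{equation}
\label{const}
\begin{gathered}
a=200+75\gamma\,,\quad \nu=20+\lceil\ln(a^3/\gamma)\rceil\,,\quad m=8\ell\,,\quad q=\nu m\,,\\
w=aq^2\,,\quad M=(3q^4w^2/\gamma)^m\,,\quad \eta=10^{-3}/M\,,
\end{gathered}
\end{equation}
and the Hermitian operator
\begin{equation}
\label{G}
G=B-\frac{1}{M}B^2+\frac{1}{3M}\Bigl(\Pi-\frac14\Bigr)\,,\qquad\|G\|\le2\,.
\end{equation}
In a rotation--invariant state $\langle S_i^zS_j^z\rangle=\frac13\langle\vec S_i\cdot\vec S_j\rangle\le\frac1{12}\langle\Pi\rangle$. As $B^2=\frac12\Pi-2S_i^zS_j^z$, this gives $\langle B^2\rangle\ge\frac13\langle\Pi\rangle$, and hence
\begin{equation}
\label{SG}
\tfrac43(-1)^\ell\langle\vec S_i\cdot\vec S_j\rangle=\langle B\rangle\ge\langle G\rangle+\frac1{12M}\,.
\end{equation}
It thus suffices to show that $\langle G\rangle$ cannot be appreciably negative.

To this end we introduce cells. Let $Y_i$ be a shortest path from $i$ to $j$, and let the cell $\Omega_i$ consist of all sites within distance $m+q$ of $Y_i$. It lies in a square of side at most $5q$ centred at $i$. We choose a set $X$ of sites $i$ with pairwise disjoint cells, and switch off the interaction on their paths:
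\begin{equation}
\label{Hp}
{\cal H}'={\cal H}_0+\gamma\sum_{i\in X}Q_i\,,\qquad Q_i=1+\sum_{x\in Y_i}(P_x^++P_x^-)\,.
\end{equation}
The summands $1$ and $P_x^\pm$ of $Q_i$ are called the {\it vertices} of the cell. The free propagator has the form $A\otimes A$, so the Dyson series in the remaining interaction shows that $e^{-\tau{\cal H}'}\in{\cal C}$ for $\tau\ge0$. The cell index is dropped whenever a single cell is considered.

Assume $0<T\le1$ and write $\beta=ps$, with $p$ a power of two and $\frac12\le s\le1$. A {\it history} of a cell is a finite sequence $O_k(\tau_k)\cdots O_1(\tau_1)$ of operators from the real span of ${\cal C}(\Omega)$, placed at times $0\le\tau_1\le\dots\le\tau_k\le s$. Given one history in each cell, we merge all entries chronologically and form
\begin{equation}
\label{T}
{\cal T}=e^{-(s-\tau_{\rm last}){\cal H}'}O_{\rm last}\cdots O_2\,e^{-(\tau_2-\tau_1){\cal H}'}O_1\,e^{-\tau_1{\cal H}'}\,.
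\end{equation}
Entries of different cells commute, so equal times cause no ambiguity. An {\it insertion} $J$ is an absolutely convergent sum or integral of histories with real coefficients, and ${\cal T}[\{J_i\}]$ is defined by linearity in each cell. Two insertions of a cell are identified if they give the same ${\cal T}$ for all histories of the other cells.

We write $J\succeq0$ if $J$ has a representation with nonnegative coefficients and entries from ${\cal C}(\Omega)$. If this holds in every cell, then ${\cal T}\in{\cal C}$. Expanding $J_i'$ and $J_i$ in $\frac12(J_i'\pm J_i)$ therefore gives the comparison principle
\begin{equation}
\label{comp}
-J_i'\preceq J_i\preceq J_i'\ \ \text{for all }i\in X\quad\Longrightarrow\quad
\Tr{\cal T}[\{J_i\}]^p\le\Tr{\cal T}[\{J_i'\}]^p\,.
\end{equation}

The interaction is restored after the time $\tau$ by the insertion
\begin{equation}
\label{I}
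I(\tau)=\sum_{k\ge0}\gamma^k\int_{\tau<\tau_1<\dots<\tau_k<s}d^k\tau\;Q(\tau_k)\cdots Q(\tau_1)\succeq0\,.
\end{equation}
We abbreviate $I=I(0)$ and $[O]=I\,O(0)$, so that ${\cal T}[\{[O_i]\}]=e^{-s{\cal H}_0}\prod_iO_i$. We say that $F\succeq0$ has {\it size} $\eta$ if it arises by merging $I$ with a nonnegative combination of histories from ${\cal C}(\Omega)$ whose total weight is at most $\eta$. The weight of a history is its coefficient times the norms of its entries. Between these entries the system propagates with ${\cal H}_0$. H\"older's inequality for traces,
$|\Tr\prod_kO_ke^{-u_k{\cal H}_0}|\le Z_0\prod_k\|O_k\|$ for $u_k\ge0$ and $\sum_ku_k=\beta$, then yields
\begin{equation}
\label{hoe}
\Tr{\cal T}[\{I+\lambda F_i\}]^p\le Z_0\,(1+2\lambda\eta)^{p|X|}
\end{equation}
for $\lambda\ge0$ and insertions $F_i$ of size $2\eta$.

Next we generate $B$ and $G$ from vertices and time derivatives. Let $O$ belong to the span of ${\cal C}(\Omega)$, and let the earlier entries of its own cell be held fixed. In (\ref{T}) the insertion $I(\tau)O(\tau)$ has the generator ${\cal H}'-\gamma Q$ on its left and ${\cal H}'$ on its right, and $O$ commutes with the entries of the other cells. Hence
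\begin{equation}
\label{eom}
\frac{d}{d\tau}\,I(\tau)O(\tau)=I(\tau)({\cal L}O)(\tau)\,,\qquad{\cal L}O=[{\cal H}',O]-\gamma QO\,.
\end{equation}
A {\it step} is a map $O\mapsto{\cal L}^\alpha(OP)$, with $P$ a vertex and $\alpha\in\{0,1\}$. An operator is said to be of type $(k,c)$ if right multiplication by it is a real linear combination of products of at most $k$ steps, with absolute coefficients summing to at most $c$. In a product of operators the $k$ add and the $c$ multiply. A commutator has an additional factor 2 in $c$.

For $x\in Y$ the operator $\zeta_x=P_x^+-P_x^-=E_{xx}-1$ is of type $(1,2)$. Since $O[{\cal H}',\zeta_x]={\cal L}(O\zeta_x)-({\cal L}O)\zeta_x$, the commutator $[{\cal H}',\zeta_x]$ is of type $(2,4)$. For neighbours $x,y\in Y$ one finds
\begin{equation}
\label{hop}
[[{\cal H}',\zeta_y],\zeta_x]=E_{xy}+E_{yx}\,,\qquad[E_{xy}+E_{yx},\zeta_y]=E_{xy}-E_{yx}\,.
\end{equation}
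These are of types $(3,16)$ and $(4,64)$, so $E_{xy}$ is of type $(4,40)$. Using $[E_{xy},E_{yz}]=E_{xz}$ ($x\ne z$) along the path, we see that $E_{ij}$ and $E_{ji}$ are of type $(4\ell,80^\ell/2)$. Thus $B=\frac12(E_{ij}^2+E_{ji}^2)$ is of type $(m,80^{2\ell}/4)$, where $80^{2\ell}<3^m$. The remaining terms of $G$ are products of at most two vertices, with coefficients summing to less than 4. Consequently both $B$ and $G$ are linear combinations, with absolute coefficient sum at most $3^m$, of operators $O_0$ obtained from a recursion
\begin{equation}
\label{rec}
O_m=1\,,\qquad O_{k-1}={\cal L}^{\alpha_k}(O_kP_k)\quad(k=m,\dots,1)\,.
\end{equation}
Shorter products have been filled up with the trivial step $P=1$, $\alpha=0$.

To estimate these operators, we say that $O$ has the {\it bound} $c$ if there is an $\hat O$ with $\hat O\pm O\in{\cal C}(\Omega)$ and $\|\hat O\|\le c$. Bounds add under sums and multiply under products. Each vertex and each $P_x^++P_x^-$ has the bound 1. A bond term $h\otimes1+1\otimes h$, with $h=f_x^\dagger f_y+f_y^\dagger f_x$, has the bound 2, as is seen by taking $\hat O=1+h\otimes h$. Each application of ${\cal L}$ extends the support by at most one lattice spacing. Therefore $O_k$ and ${\cal L}^d(O_kP_k)$ with $d\le q$ are supported in $\Omega$, and only terms of ${\cal H}'$ inside $\Omega$ contribute to them. Each ${\cal L}$ then multiplies the bound by at most
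\begin{equation}
\label{Lb}
2(4+\gamma)|\Omega|+\gamma|\Omega|\le25q^2(8+3\gamma)=w\,.
\end{equation}
In particular, ${\cal L}^q(O_kP_k)$ has the bound $w^{q+m-k}$.

Now we replace the derivatives in (\ref{rec}) by integrals over the times of the vertices. Let $\varphi_d(u)$ be the Legendre polynomial of degree $d$ evaluated at $1-2wu$, and put
\begin{equation}
\label{g}
g_\alpha(u)=w\sum_{d<q}(2d+1)\,\varphi_d^{(\alpha)}(0)\,\varphi_d(u)\,,\qquad0\le u\le1/w\,.
\end{equation}
By orthogonality, $\int du\,g_\alpha(u)u^d/d!$ equals 1 for $d=\alpha$ and vanishes for all other $d<q$. From $|\varphi_d|\le1$ and $|\varphi_d'(0)|=d(d+1)w$ we get $|g_\alpha|\le q^4w^2$ and $\int du\,|g_\alpha|\le q^4w$. With $\tau_k=u_1+\dots+u_k\le m/w<s$ we define $D_0=[O_0]$ and
\begin{equation}
\label{D}
D_k=\int d^ku\;g_{\alpha_1}(u_1)\cdots g_{\alpha_k}(u_k)\;I(\tau_k)\,O_k(\tau_k)\,P_k(\tau_k)\cdots P_1(\tau_1)\,.
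\end{equation}

In $D_k$ we expand $I(\tau_k)(O_kP_k)(\tau_k)$ in powers of $u_k$, using (\ref{eom}). After the integration over $u_k$, the Taylor polynomial of degree $q-1$ gives exactly $D_{k-1}$. The integral remainder consists of terms $I(\tau)({\cal L}^q(O_kP_k))(\tau)P_{k-1}(\tau_{k-1})\cdots P_1(\tau_1)$ with $\tau_{k-1}\le\tau\le\tau_k$. We replace their coefficients by the moduli, the operator ${\cal L}^q(O_kP_k)$ by its majorant, and $I(\tau)$ by the full series $I$. This dominates $\pm(D_k-D_{k-1})$ by an insertion of size
\begin{equation}
\label{rem}
(q^4w)^k\,\frac{w^{-q}}{q!}\,w^{q+m-k}\le\frac{(q^4w)^m}{q!}\,.
\end{equation}
The last member $D_m$ contains only vertices. Sorting the series $I$ by its first $m$ vertices, we see that it contains every term $I(\tau_m)P_m(\tau_m)\cdots P_1(\tau_1)$ with the density $\gamma^m$. Hence $\pm D_m\preceq(q^4w^2/\gamma)^mI$. This is the step that requires $U>0$.

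Summing over $k$ and over the recursions that make up $B$ or $G$, we obtain $MI$ plus an insertion of size $\eta'=m(3q^4w)^m/q!$. By (\ref{const}), $q\ge160$ and $q!\ge(q/e)^{\nu m}\ge[(q/e)^{20}a^3/\gamma]^m$, so that
\begin{equation}
\label{eta}
M\eta'=\frac{m}{q!}\Bigl(\frac{9a^3q^{14}}{\gamma}\Bigr)^m\le m\Bigl(\frac{9e^{20}}{q^6}\Bigr)^m\le10^{-3}\,.
\end{equation}
We have thus shown that
\begin{equation}
\label{dom}
[G]\preceq MI+F^{(1)}\,,\qquad[B]\preceq MI+F^{(2)}\,,
\end{equation}
with $F^{(1)}$ and $F^{(2)}$ of size $\eta$.

A lower bound on $[G]$ follows by placing a further entry $B(0)\in{\cal C}(\Omega)$ at the beginning of all histories in the second relation. This gives $[B^2]\preceq M[B]+F^{(2)}B(0)$. Since $\Pi-\frac14\in{\cal C}(\Omega)$, Eq.~(\ref{G}) implies $[G]\succeq-F^{(3)}$, where $F^{(3)}=F^{(2)}B(0)/M$ also has size $\eta$. For $\lambda=1/(200M)$ and $F=F^{(1)}+F^{(3)}$ we conclude that
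\begin{equation}
\label{sand}
-(I+\lambda F)\preceq I-\lambda[G]\preceq I+\lambda F\,,
\end{equation}
and (\ref{comp}) and (\ref{hoe}) yield
\begin{equation}
\label{key}
\Tr\Bigl(e^{-s{\cal H}_0}\prod_{i\in X}(1-\lambda G_i)\Bigr)^p\le Z_0\,e^{2\lambda\eta p|X|}\,.
\end{equation}

It remains to convert (\ref{key}) into a statement about $\rho$. Let $W=-\sum_{i\in X}\ln(1-\lambda G_i)$, which satisfies $W\le\sum_i(\lambda G_i+4\lambda^2)$ as an operator. For Hermitian matrices the Golden--Thompson inequality holds in the form $\Tr e^{p(A_1+A_2)}\le\Tr(e^{A_1}e^{A_2})^p$~\cite{GT}. Hence the free energy of ${\cal H}_0+W/s$ is at least $\Psi_0-2\lambda\eta|X|/s$. By the variational principle it is at most $\Psi_0+\Delta+\langle W\rangle/s$. Therefore
\begin{equation}
\label{Gb}
\sum_{i\in X}\langle G_i\rangle\ge-(2\eta+4\lambda)|X|-\frac{\Delta}{\lambda}=-\frac{0.022}{M}\,|X|-200M\Delta\,,
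\end{equation}
and (\ref{SG}) gives $\sum_{i\in X}(-1)^\ell\langle\vec S_i\cdot\vec S_j\rangle\ge0.045|X|/M-150M\Delta$. A cell meets fewer than $100q^2$ other cells. Any set of sites can thus be split into at most $100q^2$ sets with disjoint cells.

Adding their contributions, we arrive at our central result. {\it For every $U>0$, $0\le T\le t$, every density matrix and every set ${\cal X}$ of sites,}
\begin{equation}
\label{main}
\sum_{i\in{\cal X}}(-1)^\ell\langle\vec S_i\cdot\vec S_{i+\vec r}\rangle\ \ge\ \frac{|{\cal X}|}{\Gamma_\ell}-\Gamma_\ell\,\Delta\,,\qquad
\Gamma_\ell=15000\,q^2M\le(b\ell)^{66\ell}\,,
\end{equation}
{\it where $b=10\nu(3a^2/\gamma)^{1/8}$ depends only on $U$.} Since $\Gamma_\ell$ is independent of $T$, the case $T=0$ follows by letting $T\to0$ at fixed $L$ and $\rho$. It is also independent of $L$, so the bound per site holds in the thermodynamic limit.

To apply (\ref{main}) to the doped model, let $\rho$ be the Gibbs state of ${\cal H}$, or any ground state at $T=0$, with $|\delta|\le\frac12$ and $|t'|\le1$. Then $\rho$ minimizes $\Psi[\rho]+\langle K'\rangle+\mu\delta N$. The equilibrium state of ${\cal H}_0$ has $\delta=\langle K'\rangle=0$ by particle--hole symmetry, and using it as a trial state gives $\Delta\le(|\mu\delta|+4|t'|)N$. The term $|\mu\delta|$ is needed only if $\mu\delta<0$. In that case we take the empty ($\delta>0$) or the filled ($\delta<0$) lattice as a second trial state. With $\Psi[\rho]\ge-(4+U/4+T\ln4)N$ this gives $|\mu|(1-|\delta|)\le U/2+8+\ln4$. Thus
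\begin{equation}
\label{eps}
\Delta\le\varepsilon N\,,\qquad\varepsilon=(U+19)|\delta|+4|t'|\,.
\end{equation}
The correlation function $C(\vec r)=N^{-1}\sum_i\langle\vec S_i\cdot\vec S_{i+\vec r}\rangle$ therefore obeys
\begin{equation}
\label{sro}
(-1)^\ell\,C(\vec r)\ge\frac1{2\Gamma_\ell}>0\quad\text{for all }1\le\ell\le R\,,\qquad\text{if }\ \varepsilon\le\frac1{2\Gamma_R^2}\,.
\end{equation}
Accordingly, the range of the antiferromagnetic order diverges as $\varepsilon\to0$, at least as
\begin{equation}
\label{range}
R=\Bigl(\frac1{132}-o(1)\Bigr)\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\,.
\end{equation}
At $\varepsilon=0$, Eq.~(\ref{sro}) supplements the sign rule of Refs.~\cite{SQT,Miyao} by a volume--independent lower bound at every distance.

Three consequences may be noted. (i) For $T>0$ the spin correlations of the two--dimensional model decay to zero at any filling and any $t'$~\cite{KT}. The region $0<T\le t$, $\varepsilon\le1/(2\Gamma_R^2)$ is therefore a paraphase with SRO of range at least $R$, and it exists without a threshold in $U$. For $R\ge2$ this order cannot be a mere exchange hole: a Pauli paramagnet has $C(\vec r)=-\frac32|\langle c^\dagger_{i\uparrow}c_{j\uparrow}\rangle|^2\le0$ at all $\vec r\ne0$, whereas (\ref{sro}) is strictly positive at even distances.

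(ii) No homogeneity of the state has been assumed. Choosing for ${\cal X}$ the sites at which $(-1)^\ell\langle\vec S_i\cdot\vec S_{i+\vec r}\rangle<1/(2\Gamma_\ell)$, we find $|{\cal X}|\le2\Gamma_\ell^2\Delta$. For $t'=0$ each doped hole can thus spoil only a bounded number of pairs, even if the holes form stripes or clusters. A further term $V$ in ${\cal H}$, such as a random potential or an intersite repulsion, adds at most $4\|V\|$ to the bound (\ref{eps}), by the same two trial states.

(iii) Consider the structure factor at finite resolution, $S_v(\vec k)=\sum_{\vec r}v(\vec r)C(\vec r)\cos\vec k\cdot\vec r$, where the window $v\ge0$ vanishes for $\ell>R$ and is positive for $\ell=1$. With $\vec k_0=(\pi,\pi)$, Eq.~(\ref{sro}) gives
\begin{equation}
\label{sf}
S_v(\vec k_0)-S_v(\vec k)=\sum_{\vec r}v(\vec r)(-1)^\ell C(\vec r)\bigl[1-\cos(\vec k-\vec k_0)\cdot\vec r\,\bigr]>0
\end{equation}
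for all other $\vec k$ in the Brillouin zone. At a resolution of order $1/R$, the maximum therefore lies exactly at the antiferromagnetic wave vector.

Some restriction on the doping is unavoidable, since simulations find that the diagonal correlation changes sign near $\delta\simeq0.2$~\cite{QSZ}. Our constants, however, are far from optimal ($b\approx1700$ at $U/t=8$), and the window in (\ref{sro}) is many orders of magnitude too narrow for a comparison with $\rm La_{2-\delta}Sr_\delta CuO_4$. Moreover, at $T=0$ the bound does not decide whether LRO is present as well. The critical dopings and the cusp of the uniform susceptibility obtained in Ref.~\cite{TIF} thus remain approximate results.

In conclusion, antiferromagnetic SRO of any prescribed range is an exact property of the lightly doped $t$--$t'$--Hubbard model with small $t'$, at weak, intermediate and strong coupling. The logarithmic range (\ref{range}) reflects the exponentially small weight of the vertex sequences that transport a spin over the distance $\ell$. To obtain a range growing as a power of $1/\delta$, this step would have to be replaced by a collective estimate, such as a lower bound on the spin stiffness.

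\begin{thebibliography}{99}
\bibitem{Chiu} C.~S.~Chiu {\it et al.}, Science {\bf 365}, 251 (2019).
\bibitem{TIF} U.~Trapper, D.~Ihle and H.~Fehske, {\it Theory of Magnetic Short--Range Order for High--$T_c$ Superconductors}, arXiv preprint (June 1996); see also arXiv:cond-mat/9606168.
\bibitem{QSZ} M.~Qin, H.~Shi and S.~Zhang, arXiv:1706.01342.
\bibitem{Lieb} E.~H.~Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).
\bibitem{SQT} S.-Q.~Shen, Z.-M.~Qiu and G.-S.~Tian, Phys. Rev. Lett. {\bf 72}, 1280 (1994).
\bibitem{Miyao} T.~Miyao, {\it Quantum Griffiths inequalities}, arXiv:1507.05355.
\bibitem{Fau} B.~Fauseweh, {\it Absence of superconductivity in the half-filled Hubbard model}, arXiv:2612.34872.
\bibitem{MS} A.~Mishra and A.~Senthilkumar, {\it N\'eel order at strong coupling in the half-filled Hubbard model}, arXiv:2612.23527.
\bibitem{GT} S.~Golden, Phys. Rev. {\bf 137}, B1127 (1965); C.~J.~Thompson, J. Math. Phys. {\bf 6}, 1812 (1965); H.~Araki, Lett. Math. Phys. {\bf 19}, 167 (1990).
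\bibitem{KT} T.~Koma and H.~Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\end{thebibliography}
\end{document}
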